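\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

{\Large\bf\noindent An Exact and Well Posed Langevin Equation for a Smooth Density of Interacting Langevin Processes\par}

\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:}
Dean's equation for the density of $N$ interacting Langevin processes is exact, but its only solutions are sums of delta functions. Its known regularisations have function valued solutions, but they are not exact. We derive a closed Langevin equation which is both exact and function valued. Its solution is a complex field $\phi$, which exists for all time and is smooth when the potential and the initial density are smooth. The average of $\phi(x_1)\cdots\phi(x_N)$ equals the joint density of the particles. There is no cutoff, and the initial density may vanish on open sets. In the mean field scaling, any prescribed moment of the $L^1$ norm of this product can be bounded independently of $N$, at every finite time and every temperature. A second form of the equation conserves mass and gives the $N$ particle law with a total variation error exponentially small in $N$. The steady state and the correlations at unequal times also have exact representations with bounds independent of $N$.

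\vskip 1truecm
\newpage

Much recent work has been devoted to the meaning of the stochastic equation for the density of a Brownian fluid found by Dean \cite{De} and Kawasaki \cite{Ka}. For smooth interactions, Konarovskyi, Lehmann and von Renesse \cite{KLR1,KLR2} showed that its only measure valued solutions are the empirical measures of the particles themselves. It therefore cannot be started from a smooth density. Function valued solutions are recovered by smoothing the noise or discretising space \cite{FG,CF,CFIR,DKP,DJP,DDP}, and the equation is then an approximation. In this letter we show that no approximation is needed if the field is allowed to be complex and is read as the density from which the particles are drawn. Formal complex representations of this type have a long history, which we discuss after the derivation. They can fail through unstable trajectories, or through fluctuations which overwhelm the average. We exclude both, uniformly in the particle number, by adapting the equation to the $L^{1+1/N}$ norm.

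Take $N\ge2$ particles on the unit torus $\mathbb R^d/\mathbb Z^d$, in any dimension, at temperature $T>0$:
\begin{equation}\label{part}
dX_i=-\frac1N\sum_{j}\nabla V(X_i-X_j)\,dt+\sqrt{2T}\,dW_i .
\end{equation}
The $W_i$ are independent Brownian motions. The potential is $V(x)=\sum_kv_ke^{ik\cdot x}$, where $k$ runs over $2\pi\mathbb Z^d\setminus\{0\}$ and the $v_k=v_{-k}$ are real, of either sign. We assume only that
\[
0<\kappa=\sum_k|k|^2|v_k|<\infty .
\]
Since $|k|>1$, the sums $\sum|v_k|$ and $\sum|k||v_k|$ are also at most $\kappa$. The factor $1/N$ in (\ref{part}) matters only when different $N$ are compared, and the normalisation of \cite{De} is recovered on replacing $V$ by $NV$. Dean's equation for $\rho=\sum_i\delta_{X_i}$ reads
\begin{equation}\label{dean}
\partial_t\rho=T\nabla^2\rho+N^{-1}\nabla\cdot(\rho\,\nabla V*\rho)+\nabla\cdot(\sqrt{2T\rho}\;\eta),
\end{equation}
with $\eta$ a space--time white noise. We write $f_t=S_tf_0$ for the joint density of the particles, where $S_t$ is the transition semigroup of (\ref{part}), extended linearly to complex densities. We also write $(f,g)=\int fg\,dx$, without complex conjugation, $\|\cdot\|_r$ for the $L^r$ norm, and $\phi^{\otimes n}=\phi(x_1)\cdots\phi(x_n)$. Our aim is an equation for $\phi$ such that $f_t=\E\,\phi_t^{\otimes N}$.

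Let $Z_k$ be independent complex Brownian motions, with $dZ_k\,d\bar Z_l=\delta_{kl}\,dt$ and $dZ_k\,dZ_l=0$. Define a vector noise $A=\sum_ka_kZ_k$ and a scalar noise $B=\sum_kb_k\bar Z_k$ by
\[
a_k=|v_k|^{1/2}\frac{k}{|k|}\,e^{ik\cdot x},\qquad
b_k=i\,{\rm sgn}(v_k)\,|v_k|^{1/2}|k|\,e^{-ik\cdot x}.
\]
Their correlations are
\begin{equation}\label{cov}
dA(x)\,dB(y)=\nabla V(x-y)\,dt,\qquad dA(x)\,dA(y)=0,\qquad dB(x)\,dB(y)=0 .
\end{equation}
Fix the order $p\ge2$ of the moment which is to be controlled, and set
\[
q=1+\frac1N,\qquad \alpha^2=\frac{T}{(p+1)\kappa N},\qquad \beta=\frac1{N\alpha},\qquad
\Lambda=\frac T2+\frac{8p^3\kappa^2}{T}.
\]
Both $\alpha$ and $\beta$ are of order $N^{-1/2}$, and $\Lambda$ does not depend on $N$. We study the It\^o equation
\begin{equation}\label{main}
\begin{gathered}
d\phi=\big[T\nabla^2\phi+\nabla\cdot(\phi u)\big]dt+\alpha\,\nabla\cdot(\phi\,dA)+\beta\,\phi\,\big[dB-(\nu,dB)\big],\\
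u=(1-1/N)\,\nabla V*\nu .
\end{gathered}
\end{equation}
For the moment $\nu$ is any predictable complex function with $\|\nu_t\|_1\le3$, which we call a gauge. The equation will be closed later by making $\nu$ a function of $\phi$. The initial field may be random. We assume that it is independent of the noise, lies in $L^2$, and satisfies $\E\|\phi_0\|_q^{pN}<\infty$.

The noise in (\ref{main}) is $\sum_k(g_k\,dZ_k+h_k\,d\bar Z_k)$, where $g_k=\alpha\nabla\cdot(\phi a_k)$ and $h_k=\beta\phi\,[b_k-(\nu,b_k)]$. At each point we have
\begin{equation}\label{coef}
\sum_k|g_k|^2\le\alpha^2\kappa\,(|\nabla\phi|^2+|\phi|^2),\qquad
\sum_k|h_k|^2\le16\beta^2\kappa\,|\phi|^2,\qquad |u|\le3\kappa .
\end{equation}
In the first sum the cross terms cancel between $k$ and $-k$. As $\alpha^2\kappa\le T/6$, the gradient part of the noise is strictly weaker than the dissipation $2T\|\nabla\phi\|_2^2$. Under this condition, and with lower order terms which are Lipschitz in $\phi\in L^2$, the variational theory of stochastic parabolic equations \cite{KR} gives a unique global solution with paths in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$. Solutions will always be understood in this class. For a given gauge (\ref{main}) is linear, so the theory applies, and It\^o's formula with (\ref{coef}) gives
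\begin{equation}\label{energy}
\E\|\phi_t\|_2^2+T\,\E\int_0^t\|\nabla\phi_s\|_2^2\,ds\le e^{Ct}\,\E\|\phi_0\|_2^2 .
\end{equation}
Here and below $C$ is independent of $N$ and of the gauge. If $\sum|k|^{2r+2}|v_k|<\infty$ for an integer $r\ge1$, Leibniz's rule gives $\sum_k\|g_k\|_{H^r}^2\le2\alpha^2\kappa\|\nabla\phi\|_{H^r}^2+C\|\phi\|_{H^r}^2$ and $\sum_k\|h_k\|_{H^r}^2+\|\phi u\|_{H^r}^2\le C\|\phi\|_{H^r}^2$. The same theory then applies in $H^r$, and $\E\|\phi_t\|_{H^r}^2\le e^{Ct}\,\E\|\phi_0\|_{H^r}^2$. Smooth data thus give a smooth field, uniformly in $N$.

We now compute the evolution of $\phi^{\otimes N}$. For test functions $\chi_1,\chi_2$, it follows from (\ref{cov}) and $\alpha\beta=1/N$ that
\[
\begin{split}
d(\phi,\chi_1)\,d(\phi,\chi_2)=-\frac{dt}N\iint&\phi(x)\phi(y)\,\chi_2(y)\,\nabla\chi_1(x)\\
&\cdot\big[\nabla V(x-y)-\nabla V*\nu(x)\big]\,dx\,dy+(1\leftrightarrow2).
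\end{split}
\]
Let $G=\prod_j\chi_j(x_j)$ be a plane wave, and apply It\^o's product rule to $(\phi^{\otimes N},G)=\prod_j(\phi,\chi_j)$. Each particle has $N-1$ partners, so the terms above which contain $\nu$ cancel the contribution of $u$. Hence
\begin{equation}\label{locmart}
(\phi_t^{\otimes N},G)-\int_0^t(\phi_s^{\otimes N},\mathcal LG)\,ds
\end{equation}
is a local martingale, where $\mathcal L=T\sum_i\nabla_i^2-N^{-1}\sum_{i\ne j}\nabla V(x_i-x_j)\cdot\nabla_i$ is the generator of (\ref{part}). To take its average, and to know how large its fluctuations are, we must control $\|\phi^{\otimes N}\|_1=\|\phi\|_1^N$.

This is the main step. We work with the slightly larger quantity $\|\phi\|_q^N$. Put
\begin{equation}\label{nustar}
Y=\int|\phi|^q,\qquad \nu_*[\phi]=\frac{|\phi|^q}{Y},\qquad \delta=\|\nu-\nu_*[\phi]\|_1 .
\end{equation}
On the set where $\phi\ne0$ write $\nabla\phi/\phi=R+iI$, with $R$ and $I$ real. Integrating over this set, define
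\[
D=\int\nu_*\Big(\frac{|R|^2}N+|I|^2\Big),\qquad J(w)=\int|\phi|^{q-2}\bar\phi\,w .
\]
If $\phi\equiv0$ we take $\nu_*=1$ and $D=0$. Since $\nabla|\phi|^q=q|\phi|^qR$, an integration by parts shows that for every complex $C^1$ vector field $a$
\begin{equation}\label{key}
J\big(\nabla\cdot(\phi a)\big)=\int|\phi|^q\big[a\cdot(R+iI)+\nabla\cdot a\big]
=Y\int\nu_*\,a\cdot\Big(-\frac RN+iI\Big).
\end{equation}
Also $J(h_k)=\beta Y(\nu_*-\nu,b_k)$, and $|\im u|\le\kappa\delta$ because $\nu_*$ is real. The Cauchy--Schwarz inequality therefore yields
\begin{gather}
\sum_k|J(g_k)|^2\le\alpha^2\kappa\,Y^2D,\qquad \sum_k|J(h_k)|^2\le\beta^2\kappa\,Y^2\delta^2,\label{J1}\\
\re J\big(\nabla\cdot(\phi u)\big)\le\kappa Y\Big(\frac9N+\delta^2\Big)^{1/2}D^{1/2}
\le Y\Big[\frac{TD}2+\frac{\kappa^2}{2T}\Big(\frac9N+\delta^2\Big)\Big].\label{J2}
\end{gather}

The function $|z|^q$ is not twice differentiable at zero, so we first use $\Psi_\epsilon(z)=\omega^q$, where $\omega=(|z|^2+\epsilon)^{1/2}$. Its Hessian on $\mathbb C=\mathbb R^2$ is bounded and continuous, with eigenvalues between $q\omega^{q-2}/N$ and $q\omega^{q-2}$. It\^o's formula applies to $\int\Psi_\epsilon(\phi)$: one mollifies $\phi$ in space, applies the formula at each point, integrates, and removes the mollifier using $\phi\in L^2_{\rm loc}([0,\infty);H^1)$. The Laplacian contributes $-TD_\epsilon\,dt$, where
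\[
D_\epsilon=\sum_{j=1}^d\int\Psi_\epsilon''(\phi)[\partial_j\phi,\partial_j\phi]\ge\frac qN\int\omega^{q-2}|\nabla\phi|^2 .
\]
By (\ref{coef}), the It\^o correction per unit time is at most
\[
\frac q2\int\omega^{q-2}\sum_k(|g_k|^2+|h_k|^2)\le\frac12\alpha^2\kappa N D_\epsilon+\frac q2(\alpha^2+16\beta^2)\kappa Y .
\]
The net coefficient of $D_\epsilon$ is thus negative. It is here that $q>1$ is needed, since for $q=1$ the dissipation does not control $R$.

Now let $\epsilon\to0$. The functions $\omega^{q-2}\bar\phi$ are dominated by $1+|\phi|$ and converge in $L^2$ to $|\phi|^{q-2}\bar\phi$. So the term containing $u$ converges, and the stochastic integrals converge in probability. We apply Fatou's lemma to the dissipation, for which $\liminf D_\epsilon\ge qYD$. As an inequality between increments over every time interval, we obtain
\begin{equation}\label{dY}
\begin{split}
dY\le{}&qY\Big[-\Big(T-\frac{\alpha^2\kappa N}2\Big)D+\frac{(\alpha^2+16\beta^2)\kappa}2\Big]dt\\
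&+q\re J\big(\nabla\cdot(\phi u)\big)\,dt+dM,
\end{split}
\end{equation}
where $dM=q\re\sum_k[J(g_k)\,dZ_k+J(h_k)\,d\bar Z_k]$. In particular $YD$ is locally integrable in time and $Y$ is a continuous semimartingale. By (\ref{J1}), $d\langle M\rangle\le q^2\kappa Y^2(\alpha^2D+\beta^2\delta^2)\,dt$.

Set $U=\|\phi\|_q^{pN}=Y^{pN/q}$. The exponent $pN/q$ exceeds two, so the ordinary It\^o formula applies. By (\ref{J2}) and (\ref{dY}), the drift of $U$ is at most $pNU$ times
\[
\frac{(p+1)\alpha^2\kappa N-T}2\,D+\frac{(\alpha^2+16\beta^2)\kappa}2
+\frac{\kappa^2}{2T}\Big(\frac9N+\delta^2\Big)+\frac{pN\beta^2\kappa\,\delta^2}2 .
\]
The coefficient of $D$ vanishes by the choice of $\alpha$. As $\beta^2=(p+1)\kappa/(TN)$, the other terms, multiplied by $pN$, add up to
\[
\frac{pT}{2(p+1)}+\frac{p(16p+25)\kappa^2}{2T}+\frac{p(p^2+p+1)\kappa^2}{2T}\,N\delta^2\le\Lambda(1+N\delta^2).
\]
A nonnegative local supermartingale is a supermartingale, and so
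\begin{equation}\label{super}
\|\phi_t\|_q^{pN}\exp\Big(-\Lambda\int_0^t(1+N\delta_s^2)\,ds\Big)\quad\hbox{is a supermartingale.}
\end{equation}

In every gauge $\delta\le4$. For fixed $N$ and $t$, it follows from (\ref{super}) that $\E\|\phi_\sigma\|_1^{pN}$ is bounded over all stopping times $\sigma\le t$. Hence (\ref{locmart}) is a true martingale, and $\E\phi_t^{\otimes N}$ is a weak solution of the Fokker--Planck equation of (\ref{part}), locally bounded in $L^1$. Such solutions are unique. Indeed the force is bounded, so Duhamel's formula gives $\|e_t\|_1\le C_N\int_0^t(t-s)^{-1/2}\|e_s\|_1\,ds$ for the difference $e_t$ of two solutions with the same initial value, and iteration gives $e_t=0$. We conclude that in every gauge
\begin{equation}\label{exact}
\E\,\phi_t^{\otimes N}=S_t\,\E\,\phi_0^{\otimes N}.
\end{equation}

The estimate (\ref{super}) shows how to close the equation. The choice $\nu=\nu_*[\phi]$ makes $\delta=0$ and removes $N$ from the growth rate. To show that the resulting nonlinear equation is well posed we use
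\begin{equation}\label{lip}
\|\nu_*[\phi]-\nu_*[\chi]\|_1\le6\,\|\phi-\chi\|_q/\|\chi\|_q .
\end{equation}
To check this we may take $\|\chi\|_q=1$ and $\|\phi-\chi\|_q<1$. H\"older's inequality then bounds $\||\phi|^q-|\chi|^q\|_1$ by $q2^{q-1}\|\phi-\chi\|_q\le3\|\phi-\chi\|_q$, and normalising costs at most a factor two.

By (\ref{lip}) the nonlinear terms become globally Lipschitz when they are cut off outside the set $\{\|\phi\|_q\ge1/n,\ \|\phi\|_2\le n\}$. There is therefore a unique solution up to the exit time from each of these sets, and so up to the limit $\sigma$ of the exit times. Before $\sigma$ it coincides with the global continuous solution of the linear equation whose gauge is $\nu_*[\phi]$ before $\sigma$ and $1$ afterwards. Thus $\|\phi\|_2$ cannot blow up, and $\sigma<\infty$ is possible only if $\phi_\sigma=0$. In that case the zero field continues the solution, and by uniqueness for the linear equation it is the only continuation.

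Finally, for a probability density $\psi$, Jensen's inequality gives $\int\psi^q\le(\int\psi^2)^{1/N}$, whence
\begin{equation}\label{init}
\|\psi\|_q^N\le\|\psi\|_2^2 .
\end{equation}
Together with (\ref{super}) and (\ref{exact}) this proves our main result.

\medskip\noindent
{\bf (I)} {\it Equation (\ref{main}), closed by $\nu=|\phi|^q/\int|\phi|^q$, has a pathwise unique global solution. If $f_0=\E\phi_0^{\otimes N}$, then for all $N\ge2$, $T>0$ and $t\ge0$
\[
f_t=\E\,\phi_t^{\otimes N},\qquad \E\,\|\phi_t^{\otimes N}\|_1^p\le\E\|\phi_t\|_q^{pN}\le e^{\Lambda t}\,\E\|\phi_0\|_q^{pN}.
\]
If the particles start independently with any probability density $\psi_0\in L^2$, one may take $\phi_0=\psi_0$. The bound is then $e^{\Lambda t}\|\psi_0\|_2^{2p}$, independently of $N$.}
\medskip

Thus every bounded function $G$ of all $N$ positions, however rough, has the unbiased estimator $(\phi_t^{\otimes N},G)$. Its variance is at most $e^{2\Lambda t/p}\|\psi_0\|_2^4\|G\|_\infty^2$.

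The field $\phi$ is close to the physical density. For a probability density $\psi$, the relative entropy $\int\psi\log(\psi/\nu_*[\psi])$ equals $\log\int\psi^q-N^{-1}\int\psi\log\psi$, and $\int\psi\log\psi\ge0$ on the unit torus. Pinsker's inequality, applied to $\psi=|\phi|/\|\phi\|_1$, therefore gives
\begin{equation}\label{pinsker}
\Big\|\nu_*[\phi]-\frac{|\phi|}{\|\phi\|_1}\Big\|_1^2\le3\log\frac{\|\phi\|_q}{\|\phi\|_1}.
\end{equation}
Take $\phi_0=\psi_0$, and let $\psi_t$ solve the mean field equation $\partial_t\psi=T\nabla^2\psi+\nabla\cdot(\psi\nabla V*\psi)$, for which $\|\psi_t\|_2^2\le e^{\kappa t}\|\psi_0\|_2^2$. From (\ref{lip})--(\ref{pinsker}),
\[
\|u-\nabla V*\psi\|_\infty\le\kappa\Big[\frac1N+6\|\phi-\psi\|_2+\Big(\frac{6\log\|\psi\|_2}N\Big)^{1/2}\Big].
\]
By It\^o's formula and (\ref{coef}), the drift of $\|\phi-\psi\|_2^2$ is at most
\[
\frac1{2T}\big\|(\phi-\psi)u+\psi\,(u-\nabla V*\psi)\big\|_2^2+\frac CN\|\phi\|_{H^1}^2 .
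\]
Gronwall's lemma and (\ref{energy}) now give $\E\|\phi_t-\psi_t\|_2^2=O(1/N)$ on bounded time intervals. In particular $\im\phi=O(N^{-1/2})$.

Unlike Dean's equation, the equation in (I) does not conserve the mass $m=\int\phi$ along each trajectory; what it conserves is $\E\,m^N$. Conservation along trajectories is restored by the choice $\nu=\phi$:
\begin{equation}\label{cons}
\begin{split}
d\phi={}&\Big[T\nabla^2\phi+\frac{N-1}N\,\nabla\cdot(\phi\,\nabla V*\phi)\Big]dt\\
&+\alpha\,\nabla\cdot(\phi\,dA)+\beta\,\phi\,\big[dB-(\phi,dB)\big].
\end{split}
\end{equation}
Apart from the factor $(N-1)/N$, the drift is that of (\ref{dean}) written for $\rho/N$. The nonlinear terms are locally Lipschitz, so there is a unique local solution from $\phi_0=\psi_0$. It obeys $dm=\beta(1-m)(\phi,dB)$, and hence $m\equiv1$. This solution may wander far into the complex plane, and we now bound the effect of such excursions.

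Fix $t>0$. For $s\le t$ put $L_s=N\log\|\phi_s\|_q$ and $\ell(s)=Ne^{-50\Lambda(t-s)}$. Let $\tau$ be the first time $s\le t$ at which $L_s\ge\ell(s)$, with $\tau=\infty$ if there is none. Before $\tau$ we have $\|\phi\|_1\le e<3$, so that $\nu=\phi$ is a gauge and the solution cannot blow up. After $\tau$ we continue with $\nu=\nu_*[\phi]$. The combined process satisfies (\ref{exact}).

Before $\tau$ let $y=L/N\in[0,1]$, so that $0\le\|\phi\|_1-1\le(e-1)y$. From $|\phi-|\phi||^2=2|\phi|(|\phi|-\re\phi)$ and $m=1$ we get $\|\phi-|\phi|\|_1^2\le2\|\phi\|_1(\|\phi\|_1-1)$. Passing from $\phi$ to $|\phi|$, then to $|\phi|/\|\phi\|_1$, and then to $\nu_*$ by (\ref{pinsker}), we find
\[
\delta\le\sqrt{2e(e-1)y}+(e-1)y+\sqrt{3y}\le7\sqrt y .
\]
Hence $\Lambda N\delta^2\le49\Lambda\ell\le\ell'$ before $\tau$. On $\{\tau\le t\}$ we have $pL_\tau-\ell(\tau)\ge L_\tau\ge0$, so optional stopping in (\ref{super}) gives
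\[
\mathbb P(\tau\le t)\le\E[e^{L_\tau};\tau\le t]\le\E[e^{pL_\tau-\ell(\tau)};\tau\le t]\le e^{\Lambda t+pL_0-\ell(0)}.
\]
After $\tau$ we have $\delta=0$. By (\ref{super}) and the conditional Jensen inequality,
\[
\E[\|\phi_t\|_1^N;\tau\le t]\le e^{\Lambda t}\,\E[e^{L_\tau};\tau\le t].
\]
This bounds the part of the average (\ref{exact}) which comes from $\{\tau\le t\}$. Using (\ref{init}), and integrating out $N-n$ variables with $m=1$, we obtain the following.

\medskip\noindent
{\bf (II)} {\it Let the particles start independently with density $\psi_0\in L^2$, let $f_t^{(n)}$ be the joint density of $n$ of them, and set
\[
\varepsilon=\|\psi_0\|_2^{2p}\exp\big(2\Lambda t-Ne^{-50\Lambda t}\big).
\]
The event $\{\tau>t\}$ has probability at least $1-\varepsilon$. On this event the solution of (\ref{cons}) exists on $[0,t]$, has unit mass and satisfies $\|\phi\|_1\le e$. For every $n\le N$,
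\[
\big\|f_t^{(n)}-\E[\phi_t^{\otimes n};\tau>t]\big\|_1\le\varepsilon .
\]}

We can now compare these results with earlier work. The Poisson representation, which writes a particle law as a mixture of product laws with complex intensities, is due to Gardiner and Chaturvedi \cite{GC}. For Brownian particles with a pair potential, Andreanov, Biroli, Bouchaud and Lef\`evre \cite{ABBL} wrote down the corresponding formal noise correlator and noted that the noise has an imaginary part. Equation (\ref{cons}) is a fixed $N$ analogue of that equation. Such equations can give wrong averages because of unstable trajectories, and stochastic gauges were introduced by Deuar and Drummond \cite{DD,Dr} as a remedy. The closest precedent for (I) is the work of Carusotto, Castin and Dalibard \cite{CCD}. They represented $N$ bosons by stochastic Hartree states and bounded the statistical error, and we have borrowed from them the product form and the centring of the noise. Their bound rests on the Hilbert norm, which the Schr\"odinger evolution conserves. The Fokker--Planck drift in (\ref{main}) can increase the $L^2$ norm at a rate of order one, so the same argument would give a bound exponential in $N$. The new elements here are the norm $L^{1+1/N}$, the gauge (\ref{nustar}), and the estimate (\ref{super}), in which the heat bath absorbs the remaining fluctuations of the norm.

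Among regularisations of (\ref{dean}), the discretisation of Cornalba, Fischer, Ingmanns and Raithel \cite{CFIR} is accurate to any order in $1/N$, up to a grid error, for smooth observables and densities bounded away from zero. The positivity preserving equations of \cite{DKP,DJP} allow empty regions, with a fixed algebraic rate. For independent particles, Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP} obtain a superpolynomial rate, and show that their scheme can lose it when the density vanishes. By comparison, the error is zero in (I) and exponentially small in (II). Both results hold for all bounded observables and need no lower bound on the density.

The equations just cited are real, but a representation of our type cannot in general be real. Suppose that $f_t=\E\phi^{\otimes N}$ with $\phi\ge0$, or with $\phi$ real and $N$ even. Then
\[
\E\,e^{ik\cdot(X_1-X_2)}=\E\big[m^{N-2}|(\phi,e^{ik\cdot x})|^2\big]\ge0 .
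\]
For independent uniform initial positions the left side vanishes at $t=0$, and applying $\mathcal L$ shows that its initial slope is $-2|k|^2v_k/N$. A single repulsive mode, $v_k>0$, therefore gives a contradiction at small times.

We turn next to the steady state, which in \cite{De} is a formal functional integral. The Gibbs density is $e^{-H/T}/\mathcal Z$, where $H=\frac N2(\mu,V*\mu)$ and $\mu=N^{-1}\sum_i\delta_{x_i}$. The standard Hubbard--Stratonovich transformation \cite{Hu} turns it into an admissible initial condition for (I). Split $V=V_+-V_-$ according to the signs of the $v_k$. Let $\xi$ and $\zeta$ be independent centred real Gaussian fields with covariances $TV_-/N$ and $V_+/(NT)$. They are continuous, because $V_\pm\in C^2$. For given $\xi$ consider the free energy
\[
F_\xi[\psi]=T\int\psi\log\psi+\frac12(\psi,V_+*\psi)-(\psi,\xi)
\]
on probability densities. This is the functional of \cite{De} with the attraction replaced by an external field. It is strictly convex, and its minimiser satisfies $\psi_\xi\propto\exp[(\xi-V_+*\psi_\xi)/T]$. Put $w(\xi)=\exp(-NF_\xi[\psi_\xi]/T)$. Completing the square gives
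\begin{equation}\label{square}
e^{\frac NT[(\mu,\xi)-\frac12(\mu,V_+*\mu)]}
=w(\xi)\,\psi_\xi^{\otimes N}\,e^{-\frac N{2T}(\mu-\psi_\xi,\,V_+*(\mu-\psi_\xi))}.
\end{equation}
The average of the left side over $\xi$ is $e^{-H/T}$. The last factor on the right is the average of $e^{iN(\mu-\psi_\xi,\zeta)}$ over $\zeta$. Let $P$ be the Gaussian law of $\xi$, let $\mathcal W=\int w\,dP$, and now draw $\xi$ from $Q=wP/\mathcal W$. Then
\begin{equation}\label{gibbs}
\frac{e^{-H/T}}{\mathcal Z}=\E\,\phi_0^{\otimes N},\qquad
\phi_0=(\mathcal W/\mathcal Z)^{1/N}\,\psi_\xi\,e^{i[\zeta-(\psi_\xi,\zeta)]}.
\end{equation}

It remains to bound this field. Let $z(\xi)$ be the integral of (\ref{square}) over the positions, so that $\mathcal Z=\int z\,dP$. Under $\psi_\xi^{\otimes N}$ each Fourier coefficient of $\mu-\psi_\xi$ has mean square at most $1/N$. Jensen's inequality thus gives $e^{-\kappa/2T}w\le z\le w$. It follows that $\mathcal W/\mathcal Z\le e^{\kappa/2T}$ and $Q\le e^{\kappa/2T}zP/\mathcal Z$. By (\ref{init}) and the equation for $\psi_\xi$,
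\[
\|\phi_0\|_q^N\le e^{\kappa/2T}\|\psi_\xi\|_\infty\le e^{(2\|\xi\|_\infty+3\kappa)/T}.
\]
By the Cameron--Martin formula, $zP/\mathcal Z$ is the law of $\xi'+V_-*\mu$, where $\xi'$ has law $P$ and $\mu$ is an independent Gibbs configuration. Here $|V_-*\mu|\le\kappa$, and $\xi'$ is $N^{-1/2}$ times a fixed continuous Gaussian field. Fernique's theorem then bounds $\E\|\phi_0\|_q^{pN}$ independently of $N$. So the uniform bound in (I) also holds for the stationary dynamics, at every temperature, including temperatures at which there is a phase transition.

The correlation functions are now read off directly. By (I), $f_t^{(n)}=\E[m^{N-n}\phi_t^{\otimes n}]$, so that one field solves the entire BBGKY hierarchy. In particular, the equal time function for which \cite{De} gives an unclosed equation is
\[
\E[\rho(x)\rho(y)]=N\delta(x-y)\,\E[m^{N-1}\phi(x)]+N(N-1)\,\E[m^{N-2}\phi(x)\phi(y)].
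\]
For unequal times $t_1<\dots<t_n$, take real measurable functions $\chi_1,\dots,\chi_n$. Run the equation of (I), and multiply $\phi$ by $e^{i\chi_j}$ at time $t_j$. This multiplies $\phi^{\otimes N}$ by $\exp(i\sum_l\chi_j(x_l))$ and leaves $\|\phi\|_q$ unchanged. Applying (\ref{exact}) and (\ref{super}) on each interval, with the Markov property of (\ref{part}), gives
\[
\E\exp\Big(i\sum_{j=1}^n(\rho_{t_j},\chi_j)\Big)=\E\,m^N,\qquad
\E|m^N|^p\le e^{\Lambda t_n}\,\E\|\phi_0\|_q^{pN},
\]
where $m$ is the mass just after $t_n$. The bound depends neither on the number of times nor on the $\chi_j$. These averages determine the whole law of the solution of Dean's equation.

In conclusion, the statistics of $N$ interacting Langevin processes are carried exactly by a single smooth field which obeys a closed and globally well posed Langevin equation, and the moments of the representation are bounded independently of $N$. The bound grows exponentially in time, and the estimate in (II) is useful only up to times of order $\log N$. The condition $\kappa<\infty$ excludes unsmoothed Coulomb, Lennard-Jones and hard sphere potentials. We leave open whether similar representations exist for these potentials, and whether the bounds can be made uniform in time at high temperature.

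\end{document}
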